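\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Dp}{\boldsymbol\Delta_p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Flexibility for the vectorial $p$-Laplacian]{Flexibility and symmetry breaking for the vectorial $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gidas--Ni--Nirenberg theorem fails for cooperative systems
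$$-\Dp\bs u=-\operatorname{\bf div}(|D\bs u|^{p-2}D\bs u)=\bs f(\bs u)\quad\text{in }\Omega$$
for every $p\neq2$, and we determine which shapes positive solutions can take. In any smooth bounded domain, a continuous function vanishing on the boundary is a uniform limit of first components of such solutions if and only if it satisfies the minimum principle. The nonlinearities can be taken smooth, positive and increasing in every variable, and the solutions smooth and free of critical points. In general the number of equations has to grow along the approximation, but symmetry already breaks for two equations of gradient type.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with $C^\infty$ boundary, and $p>1$. We are concerned with the shape of solutions $\bs u=(u^1,\dots,u^N)$ to the Dirichlet problem
\begin{equation}\label{pS}\tag{$p$-$S$}
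\begin{cases}
-\Dp\bs u:=-\operatorname{\bf div}(|D\bs u|^{p-2}D\bs u)=\bs f(\bs u)&\text{in }\Omega,\\
\bs u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $|D\bs u|^2=\sum_i|\nabla u^i|^2$. A solution is \emph{positive} if all its components are positive in $\Omega$. The system is \emph{cooperative} if $\partial f^i/\partial t_j\ge0$ for $i\ne j$.

When $p=2$ and $\Omega$ is a ball, positive solutions are radial and decreasing. This is the theorem of Gidas, Ni and Nirenberg \cite{GNN} for $N=1$, and of Troy \cite{Tr} for cooperative systems. For $N=1$, $p\neq2$ and positive locally Lipschitz $f$, the same conclusion is due to Damascelli and Pacella \cite{DP} and to Damascelli and Sciunzi \cite{DS}. There are also versions for systems in which each equation carries its own scalar $p$-Laplacian, see \cite{Az,EMM}.

For the vectorial operator, the moving plane method was first used by L\'opez-Soriano, Montoro and Sciunzi \cite{MRS}, for $1<p<2$ and under assumptions that include strict monotonicity of $\bs f$ in $x_1$. Montoro, Muglia, Sciunzi and Vuono \cite[Theorem 1.6]{MMSV} treated all $p>1$. Their theorem requires an a priori condition on the solution: if $x_\lambda$ is the reflection of $x$ in $\{x_1=\lambda\}$, then
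\begin{equation}\label{sign}
\big(u^i(x)-u^i(x_\lambda)\big)\big(u^j(x)-u^j(x_\lambda)\big)\ge0\qquad\text{for all }i,j,\lambda .
\end{equation}
For certain isotropic nonlinearities, least energy solutions are constant multiples of scalar ones \cite{CM,Ma}. The paper \cite{Ma} also contains a symmetry breaking result, for sign-changing solutions of a Neumann problem. These works leave open the basic question: are positive solutions of an autonomous cooperative system \eqref{pS} in a ball radial, with no assumption such as \eqref{sign}?

We prove that the answer is negative for every $p\ne2$, and that only one restriction on the shape of a component survives. We say that $\varphi\in C(\Ob)$ satisfies the \emph{minimum principle} if
$$\min_{\overline D}\varphi=\min_{\partial D}\varphi\qquad\text{for every nonempty open set }D\subset\Omega .$$
Each component of a solution with $\bs f\ge0$ has this property. Our main result is the converse.

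\begin{theorem}\label{main}
Let $p\ne2$ and let $\varphi\in C(\Ob)$ vanish on $\partial\Omega$. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\varphi$ satisfies the minimum principle.
\item[$(ii)$] For every $\eps>0$ there exist $N\ge2$, a map $\bs f\in C^\infty(\R^N;\R^N)$ with
\begin{equation}\label{hf}
f^i>0\quad\text{and}\quad\frac{\partial f^i}{\partial t_j}>0\quad\text{in }[0,\infty)^N,\qquad i,j=1,\dots,N,
\end{equation}
and a positive solution $\bs u\in C^\infty(\Ob;\R^N)$ to \eqref{pS} such that $D\bs u\ne0$ in $\Ob$ and
$$\|\bs u-(\varphi,0,\dots,0)\|_{L^\infty(\Omega)}<\eps .$$
\end{itemize}
\end{theorem}

For $p=2$ in a ball, Troy's theorem forces every $\varphi$ in $(ii)$ to be radial and nonincreasing. For $p\ne2$, however close to $2$, a component can have any number of peaks, near prescribed points and with nearly prescribed heights. In particular we have the following.

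\begin{corollary}\label{cor}
For every $p\neq 2$ and every $\Omega$ there exist $N$, a smooth $\bs f$ satisfying \eqref{hf} and a smooth positive solution to \eqref{pS} which is invariant under no isometry of $\Omega$ other than the identity.
\end{corollary}

Nonradial solutions are known for the scalar equation when $p>2$ and $f$ changes sign, see e.g.\ \cite{Br}. They are built from plateaus, on which the operator degenerates. In Theorem \ref{main} the system is uniformly elliptic along the solution, so the mechanism is a different one.

\begin{remark}\label{rem:x}
Given any smooth function $\omega\ge1$ on $\Ob$, the proof also yields $(ii)$ with a nonlinearity of the form $\bs f(x,\bs t)=\bs f_0(\bs t)+\tau\,\omega(x)(1,\dots,1)$, $\tau>0$. Take $\omega=C-x_1^2$ in a domain which is convex and symmetric in the $x_1$-direction. Then all the hypotheses of \cite[Theorem 1.6]{MMSV} other than \eqref{sign} hold, while its conclusion fails for suitable $\varphi$. Thus \eqref{sign} cannot be dropped there, for any $p\neq2$.
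\end{remark}

In Theorem \ref{main} the number $N$ depends on $\varphi$ and $\eps$. This is unavoidable, see Remark \ref{rem:N}. Moreover, we do not claim that $\bs f$ is a gradient. Our second result shows that symmetry breaks already for two equations with variational structure. We set $p^*=np/(n-p)$ if $p<n$, and $p^*=\infty$ otherwise.

\begin{theorem}\label{two}
Let $N=2$.
\begin{itemize}
\item[$(i)$] Let $p>2$ and let $\Omega$ be symmetric with respect to $\{x_1=0\}$. There exists $q_0\in(p,p^*)$ such that, for every $q\in(q_0,p^*)$ and a suitable $\lambda>0$, problem \eqref{pS} with
$$\bs f(\bs t)=\lambda\big((1+t_1)^{q-1},(1+t_2)^{q-1}\big)$$
has a positive weak solution which is not even in $x_1$. If $\Omega$ is a ball and $p<2n-2$, one can take $q_0=2np/(2n-2-p)$.
\item[$(ii)$] Let $1<p<2$ and let $\Omega$ be a ball. There exists a positive, bounded, increasing and real analytic function $g$ such that problem \eqref{pS} with $\bs f(\bs t)=(1,g(t_2))$ has a positive weak solution which is not radial.
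\end{itemize}
\end{theorem}

Replacing $u^1$ by $N-1$ copies of $u^1/\sqrt{N-1}$ gives examples for every $N\ge2$. For $p=2$ these systems would split into scalar equations covered by \cite{GNN}.

Let us describe the proof of Theorem \ref{main}. We construct $\bs u$ first and $\bs f$ afterwards. All components solve linear equations with the common weight $w=|D\bs u|^{p-2}$. Adding many components of small amplitude, we can essentially prescribe $w$, much as Nash \cite{Na} prescribes a metric. This gives a supersolution close to $(\varphi,0,\dots,0)$.

It remains to write its source as an increasing function of $\bs u$. To this end we add small spikes on a hypersurface $\Sigma$ close to $\partial\Omega$. They make the image of the support of the source unordered, and on an unordered set every function is increasing. The difficulty is that the sources of the spikes must be increasing functions of $\bs u$ as well. We show that this holds if $\nabla w$ points suitably inwards at each spike. When $p\neq2$, such a gradient can be produced by placing a tiny additional source next to the spike.

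The drift of concentrating solutions towards regions of small weight is familiar from semilinear problems, see e.g.\ \cite{WYZ}. Similarly, part $(ii)$ of Theorem \ref{two} adapts the comparison of radial and nonradial energies used for the H\'enon equation in \cite{SSW}. In part $(i)$ we minimize among pairs of mirror images, a device known for competitive Schr\"odinger systems \cite{WW}.

In Section \ref{sec:approx} we construct the supersolutions. In Section \ref{sec:coop} we construct the nonlinearity and prove Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec:two} contains the proof of Theorem \ref{two}.

\section{Approximation results for supersolutions}\label{sec:approx}

\subsection*{Notation}
Bold letters denote vector-valued maps, $\bs e_1=(1,0,\dots,0)$, and inequalities between vectors are meant componentwise. We write $t^\pm=\max\{\pm t,0\}$, and $P:Q$ is the scalar product of two matrices. The letters $c,C$ stand for positive constants that may change from line to line. We let $\zeta_0$ be the solution to $-\Delta\zeta_0=1$ in $\Omega$ with zero boundary values. From now on $p\ne2$.

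A map $\bs z\in C^\infty(\Ob;\R^m)$ is called \emph{nondegenerate} if $\bs z=0$ on $\partial\Omega$ and $D\bs z\ne0$ in $\Ob$. The linearization of $-\Dp$ at such a map is
\begin{equation}\label{lin}
\bs\psi\mapsto-\operatorname{\bf div}\Big(|D\bs z|^{p-2}D\bs\psi+(p-2)|D\bs z|^{p-4}(D\bs z:D\bs\psi)D\bs z\Big).
\end{equation}
It has smooth coefficients and satisfies the Legendre condition. Fix $s\in(n,2n)$ and put $\alpha=1-n/s$. By the linear theory \cite{ADN}, \eqref{lin} is an isomorphism from $X=W^{2,s}\cap W^{1,s}_0(\Omega;\R^m)$ onto $L^s(\Omega;\R^m)$, and $X\subset C^{1,\alpha}(\Ob;\R^m)$. The inverse function theorem and Schauder estimates give:
\begin{enumerate}[label=(I), ref=(I)]
\item\label{IFT} \emph{If $\bs z$ is nondegenerate, $-\Dp$ is a $C^1$ diffeomorphism from a neighbourhood of $\bs z$ in $X$ onto a neighbourhood of $-\Dp\bs z$ in $L^s$. The preimage of a smooth source is nondegenerate.}
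\end{enumerate}

We first approximate $\varphi$ by a strict supersolution of a regularized scalar equation.

\begin{lemma}\label{lem:z}
Let $\varphi\in C(\Ob)$ vanish on $\partial\Omega$ and satisfy the minimum principle, and let $\eps>0$. There exist $z\in C^\infty(\Ob)$ vanishing on $\partial\Omega$ and $0\le a\in C^\infty_c(\Omega)$ such that $\|z-\varphi\|_\infty<3\eps$ and
\begin{equation}\label{strict}
a+|\nabla z|^2>0,\qquad\dv\big((a+|\nabla z|^2)^{\frac{p-2}2}\nabla z\big)<0\qquad\text{in }\Ob .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} By the minimum principle $\varphi\ge0$ and, for $t>0$, the closure of every connected component of $\{x\in\Omega:\varphi<t\}$ meets $\partial\Omega$. Choose $\tilde\varphi\in C_c^\infty(\Omega)$ with $|\tilde\varphi-\varphi|<\eps/4$, and an integer $K\geq1$ with $K\eps\ge\max\varphi$.

For $0\le k<K$ let $t_k\in((k+\frac12)\eps,(k+\frac34)\eps)$ be a regular value of $\tilde\varphi$. Let $H_k\in C(\Ob)$ be harmonic in $\{x\in\Omega:\tilde\varphi<t_k\}$, equal to $1$ on $\partial\Omega$ and to $0$ on $\{\tilde\varphi\ge t_k\}$. Then $H_k=0$ on $\{\varphi\ge(k+1)\eps\}$. Each point of $\{\varphi\le k\eps\}$ is connected to $\partial\Omega$ inside $\{\varphi<(k+\frac14)\eps\}\subset\{\tilde\varphi<t_k\}$. Hence $H_k\ge2c_0$ on $\{\varphi\le k\eps\}$ for some $c_0>0$.

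Let $\beta$ be smooth and convex, zero on $(-\infty,c_0]$, positive on $(c_0,\infty)$, with $\beta(1)=1$. Put $U_k=\beta(H_k)$ for $k<K$, and $U_K=1-\zeta_0/(2\max\zeta_0)$. These functions are smooth in $\Ob$, subharmonic, take values in $[0,1]$, and equal $1$ on $\partial\Omega$. For $\Lambda>0$ set
$$U=\sum_{k=0}^Ke^{-\Lambda k\eps}U_k .$$
Then $\Delta U>0$ in $\Ob$, and $U$ equals a constant $U_*\in[1,K+1]$ on $\partial\Omega$. Where $(k-1)\eps<\varphi\le k\eps$ we have
$$c\,e^{-\Lambda k\eps}\le U\le(K+1)e^{-\Lambda(k-1)\eps},$$
with $c$ independent of $\Lambda$. So $z_0=\Lambda^{-1}\log(U_*/U)$ satisfies $|z_0-\varphi|<2\eps$ for large $\Lambda$. Moreover $z_0\ge0$, $z_0=0$ and $\nabla z_0\neq0$ on $\partial\Omega$ by Hopf's lemma, and
$$\dv(U\nabla z_0)=-\Lambda^{-1}\Delta U<0\qquad\text{in }\Ob .$$

\emph{Step 2.} Let $\kappa_0$ be a multiple of $U^{1/(p-2)}$ so large that $\kappa_0\ge4|\nabla z_0|$. Choose $A>0$ with $A|\nabla z_0|>2\kappa_0$ on $\partial\Omega$. For $t>0$ put
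$$z=z_0+At(1-e^{-z_0/t}),\qquad\text{so that}\qquad\nabla z=\vartheta\nabla z_0,\quad\vartheta=1+Ae^{-z_0/t}.$$
Fix a smooth function $\mu$ with $\mu(r)\ge\max\{1,r\}$ and $0\le r\mu'/\mu\le1$, such that $\mu(r)=1$ for $r\le\frac12$ and $\mu(r)=r$ for $r\ge2$. It is obtained by mollifying the convex function $\log r\mapsto(\log r)^+$. Define
$$\kappa=\kappa_0\,\mu(|\nabla z|/\kappa_0),\qquad a=\kappa^2-|\nabla z|^2 .$$
Then $\kappa>0$, and $a$ is smooth, nonnegative and zero near $\partial\Omega$. If $\lambda\in[0,1]$ denotes the value of $r\mu'/\mu$ at $r=|\nabla z|/\kappa_0$, we compute
$$\frac{\dv(\kappa^{p-2}\nabla z)}{\kappa^{p-2}}=\vartheta\,\frac{\dv(U\nabla z_0)}{U}-\big(1+(p-2)\lambda\big)\frac{\vartheta-1}{t}|\nabla z_0|^2+(p-2)\lambda\vartheta\,\nabla z_0\cdot\nabla\log\frac{|\nabla z_0|}{\kappa_0},$$
the last term being absent where $\lambda=0$. The first term is negative and the second is nonpositive. Where $\lambda>0$ we have $\vartheta|\nabla z_0|>\kappa_0/2$, hence $\vartheta>2$ and $|\nabla z_0|\ge c$. There the second term is at most $-c\vartheta/t$ and the third at most $C\vartheta$, with $c,C$ independent of $t$. For small $t$ we obtain \eqref{strict} and $|z-z_0|\le At<\eps$.
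\end{proof}

Next we realize $a$ as the squared gradient of many small supersolutions.

\begin{lemma}\label{lem:a}
Let $0\le a\in C_c^\infty(\Omega)$, $a\not\equiv0$, and $M,\eps>0$. There are finitely many functions $\phi^l\in C^\infty(\Ob)$, vanishing on $\partial\Omega$, such that
$$\Delta\phi^l+M|\nabla\phi^l|\le0,\qquad\Big\|\sum_l|\nabla\phi^l|^2-a\Big\|_{C^1(\Ob)}<\eps,\qquad\sum_l(\phi^l)^2<\eps^2 .$$
\end{lemma}

\begin{proof}
A large multiple $\zeta$ of $1-e^{-M^2\zeta_0}$ satisfies $\Delta\zeta+M|\nabla\zeta|\le-1$. Take $0<r_0<\min\{n/M,\dist(\supp a,\partial\Omega)\}$ and a smooth cutoff $\chi\geq0$, equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$. For $\rho\in(0,1)$ let $V_\rho$ be the smooth radial function supported in $\overline B_{r_0}$ with
$$V_\rho'(r)=-\chi(r)\,r\,\sigma^{-n}e^{M\sigma},\qquad\sigma=(r^2+\rho^2)^{1/2}.$$
For $0<r\le r_0/2$ we have
$$\Delta V_\rho=-|V_\rho'|\Big(\frac{n\rho^2}{r\sigma^2}+\frac{Mr}{\sigma}\Big)\le-M|V_\rho'|\,\frac{\rho^2+r^2}{\sigma^2}=-M|\nabla V_\rho| .$$
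Hence $\Delta V_\rho+M|\nabla V_\rho|\le C_0$ in $\R^n$, with $C_0$ independent of $\rho$.

The functions $V_\rho$ are bounded in $W^{1,1}(\R^n)$. Since $n\ge2$, we have $c_\rho=\|\nabla V_\rho\|_2^2\to\infty$ as $\rho\to0$, and $|\nabla V_\rho|^2/c_\rho$ is an approximate identity. Also $\|V_\rho\|_2^2/c_\rho\to0$, by interpolation between $\|V_\rho\|_1$ and $\|\nabla V_\rho\|_2$. For $y\in\supp a$ put
$$\phi_y=c_\rho^{-1/2}\big(C_0\zeta+V_\rho(\cdot-y)\big).$$
This function vanishes on $\partial\Omega$ and satisfies $\Delta\phi_y+M|\nabla\phi_y|\le0$. As $\rho\to0$,
$$\int a(y)|\nabla\phi_y|^2dy=\frac1{c_\rho}\Big(a*|\nabla V_\rho|^2+2C_0\nabla\zeta\cdot(a*\nabla V_\rho)+C_0^2|\nabla\zeta|^2\!\int a\Big)\to a\quad\text{in }C^1(\Ob),$$
and $\int a(y)\phi_y^2\,dy\to0$ uniformly. Fix a small $\rho$ and replace both integrals by Riemann sums over a fine grid with points $y_l$ and cells $Q_l$. The functions $\phi^l=(a(y_l)|Q_l|)^{1/2}\phi_{y_l}$ have the required properties.
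\end{proof}

\begin{proposition}\label{prop:super}
Let $\varphi$ be as in Lemma \ref{lem:z} and $\eps>0$. There exist $m$ and a nondegenerate map $\bs z:\Ob\to\R^m$ such that $\|\bs z-\varphi\bs e_1\|_\infty<\eps$ and
\begin{equation}\label{hyp}
\bs h:=-\Dp\bs z\in C_c^\infty(\Omega;\R^m),\qquad\bs h\ge0,\qquad h^1\not\equiv0 .
\end{equation}
\end{proposition}

\begin{proof}
Take $z,a$ from Lemma \ref{lem:z}, with $\eps/5$ in place of $\eps$. Note that $a\not\equiv0$, because $z$ has a critical point. Put $w=(a+|\nabla z|^2)^{(p-2)/2}$ and $M=1+\|\nabla\log w\|_\infty$. With the functions of Lemma \ref{lem:a}, the map $\bs z_0=(z,\phi^1,\phi^2,\dots)$ is nondegenerate, and $\tilde w=|D\bs z_0|^{p-2}$ is as close to $w$ in $C^1(\Ob)$ as we wish. Thus we may assume $\dv(\tilde w\nabla z)<0$ and $|\nabla\log\tilde w|\le M$. The latter gives $\dv(\tilde w\nabla\phi^l)\le0$. So $-\Dp\bs z_0\ge0$, with positive first component. Multiply this source by a cutoff in $C_c^\infty(\Omega;[0,1])$ that is close to $1$ in $L^s$, and apply \ref{IFT}.
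\end{proof}

\section{Cooperative nonlinearities and flexibility}\label{sec:coop}

For a map $\bs U=(U^j)$ we set
$$d_{\bs U}(x,x')=\sum_j\big(U^j(x)-U^j(x')\big)^+ .$$
This quantity vanishes exactly when $\bs U(x)\le\bs U(x')$. It grows if components are added, and
\begin{equation}\label{dstab}
|d_{\bs U}(x,x')-d_{\tilde{\bs U}}(x,x')|\le C\|\bs U-\tilde{\bs U}\|_{C^1}|x-x'| .
\end{equation}
Given $0\le h\in C_c^\infty(\Omega)$, we say that $h$ is \emph{compatible} with $\bs u\in C^1(\Ob;\R^N)$ if, for some $c>0$,
\begin{equation}\label{compat}
d_{\bs u}(x,x')\ge c|x-x'|\qquad\text{whenever }x\in\supp h,\ x'\in\Ob,\ h(x')\le h(x).
\end{equation}
By \eqref{dstab}, compatibility is stable under $C^1$ perturbations of $\bs u$. It allows us to write $h$ as an almost increasing function of $\bs u$. The proof starts from a one-sided version of McShane's formula \cite{Mc}.

\begin{lemma}\label{lem:ext}
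Let $h$ be compatible with $\bs u\in C^\infty(\Ob;\R^N)$ and let $\tau>0$. There exists $g\in C^\infty(\R^N)$ such that $g(\bs u)=h$ in $\Ob$, and $g>-\tau$, $\partial_jg>-\tau$ in $\R^N$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that $S=\supp h$ is not empty. With $L=2\|\nabla h\|_\infty/c$, define
$$g_0(\bs t)=\Big(\max_{x\in S}\Big[h(x)-L\sum_j(u^j(x)-t_j)^+\Big]\Big)^+ .$$
Then $g_0\ge0$, $0\le\partial_jg_0\le L$, and \eqref{compat} gives $g_0(\bs u)=h$. If $x'\notin S$, the inner maximum at $\bs t=\bs u(x')$ is at most $-\|\nabla h\|_\infty\dist(x',S)$. Hence $g_0$ vanishes in a neighbourhood of $\bs u(\Ob\setminus S)$.

For $x\in S$ and $x'\in\Ob$, condition \eqref{compat} applies to $(x,x')$ or to $(x',x)$. Thus $|\bs u(x)-\bs u(x')|\ge c'|x-x'|$. It follows that $\bs u$ embeds a neighbourhood $W\subset\subset\Omega$ of $S$, and that $\bs u(\Ob\setminus W)$ does not meet $\bs u(S)$. A tubular neighbourhood then provides an open set $\mathcal T\supset\bs u(S)$ and a smooth map $\pi:\mathcal T\to W$ with $\pi(\bs u(x))=x$ whenever $x\in\Ob$ and $\bs u(x)\in\mathcal T$. Take $\chi\in C_c^\infty(\mathcal T)$ equal to $1$ on an open set $\mathcal T'\supset\bs u(S)$, and put $W'=\bs u^{-1}(\mathcal T')$. For small $y\in\R^n$ let
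$$T_y(\bs t)=\bs t+\chi(\bs t)\big[\bs u(\pi(\bs t)+y)-\bs u(\pi(\bs t))\big],\qquad g_1(\bs t)=\int g_{0,\epsilon}(T_y(\bs t))\,\eta_r(y)\,dy .$$
Here $g_{0,\epsilon}$ is a mollification of $g_0$ in $\R^N$, and $\eta_r$ is a standard mollifier in $\R^n$. Since $DT_y=I+O(|y|)$, the function $g_1$ is smooth and nonnegative, and $\partial_jg_1\ge-Cr$.

For small $r$ and $\epsilon$, $g_1(\bs u)$ vanishes near $\Ob\setminus W'$. On $W'$ we have $g_1(\bs u)=g_{0,\epsilon}(\bs u)*\eta_r$, which tends to $h*\eta_r$ in $C^1$ as $\epsilon\to0$. Choosing first $r$ and then $\epsilon$, we make $e=h-g_1(\bs u)\in C_c^\infty(W')$ arbitrarily small in $C^1$. The function $g=g_1+\chi\cdot(e\circ\pi)$ is then as required.
\end{proof}

The core of the paper is the following statement.

\begin{proposition}\label{prop:core}
Let $\bs z:\Ob\to\R^m$ be nondegenerate and satisfy \eqref{hyp}, and let $\eps>0$. There exist $N>m$ and a nondegenerate map $\bs u:\Ob\to\R^N$ with $\|\bs u-(\bs z,0)\|_{C^1(\Ob)}<\eps$, such that each component of $-\Dp\bs u$ is nonnegative, compactly supported in $\Omega$ and compatible with $\bs u$.
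\end{proposition}

We need some preliminaries. For a positive $w\in C^\infty(\Ob)$, let $G(x,y)$ be the Dirichlet Green function of $-\dv(w\nabla\,\cdot)$. It is symmetric, and $|\nabla_xG(x,y)|\le C|x-y|^{1-n}$ with $C$ depending only on $\Omega$, $\min w$ and $\|w\|_{C^{0,\alpha}}$, see \cite{GW,DM}. By rescaling and Schauder estimates,
\begin{equation}\label{green}
|x-y|^{n-1}\nabla_xG(x,y)=-\frac{1}{|\mathbb S^{n-1}|\,w(y)}\,\frac{x-y}{|x-y|}+o(1)\qquad\text{as }|x-y|\to0 .
\end{equation}
This is uniform for $y$ in a compact subset of $\Omega$ and for weights obeying the same bounds. Moreover, convergence of the weights in $C^{0,\alpha}(\Ob)$ implies convergence of $G(\cdot,y)$ in $C^1_{loc}(\Ob\setminus\{y\})$.

Below, $\bs U$ is a finite family of functions on $\Ob$, each of which is either smooth or a Green function with a fixed pole, where it takes the value $+\infty$. Let $x\in\Omega$ not be a pole. We say that
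\begin{itemize}
\item $\xi\in\R^n$ is \emph{$\bs U$-positive at $x$} if $\xi\cdot\theta>0$ for every unit vector $\theta$ with $D\bs U(x)\theta\ge0$;
\item $x$ is \emph{$\bs U$-maximal} if there is no unit vector $\theta$ with $D\bs U(x)\theta\ge0$, and no $x'\in\Ob\setminus\{x\}$ with $\bs U(x')\ge\bs U(x)$.
\end{itemize}
Both properties persist when the family is enlarged. Positivity is unchanged if $\xi$ or a row of $D\bs U(x)$ is multiplied by a positive number. By compactness of the sphere it is equivalent to
$$\xi\cdot\theta+L\sum_j(\partial_\theta U^j(x))^-\ge2c\qquad\text{for all unit }\theta,$$
for some $c,L>0$. So it is an open condition on $(\xi,D\bs U(x))$, and \eqref{dstab} gives:
\begin{enumerate}[label=(P), ref=(P)]
\item\label{P} \emph{If $\xi$ is $\bs U$-positive at $y$, there are $c,L,r>0$ such that
$$\tilde\xi\cdot(x'-x)\ge c|x-x'|-L\,d_{\tilde{\bs U}}(x,x')\qquad\text{for }x,x'\in B_r(y),$$
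for all $\tilde\xi$ close to $\xi$ and all $\tilde{\bs U}$ close to $\bs U$ in $C^1(\overline B_r(y))$.}
\end{enumerate}
Maximality is stable in the following sense.
\begin{enumerate}[label=(M), ref=(M)]
\item\label{M} \emph{Let $S$ be a compact set of $\bs U$-maximal points. Suppose that each $U_k^j$ converges to $U^j$ in $C^1$ on compact subsets of $\{x\in\Ob:U^j(x)<\infty\}$. Then, for some $c>0$ and all large $k$, $d_{\bs U_k}(x,x')\ge c|x-x'|$ for $x\in S$, $x'\in\Ob$. In particular the points of $S$ are $\bs U_k$-maximal.}
\end{enumerate}
Otherwise $d_{\bs U_k}(x_k,x_k')=o(|x_k-x_k'|)$ along a subsequence, with $x_k\to x\in S$ and $x'_k\to x'$. If $x'=x$, a limit $\theta$ of the directions of $x_k'-x_k$ satisfies $D\bs U(x)\theta\ge0$. If $x'\ne x$, some $j$ has $U^j(x)>U^j(x')$. This $U^j$ is finite at both points, so $d_{\bs U_k}(x_k,x'_k)$ stays away from zero. Both cases are impossible.

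\begin{proof}[Proof of Proposition \ref{prop:core}]
Let $w=|D\bs z|^{p-2}$, let $G$ be its Green function, and put $S=\supp\bs h$. Since $-\dv(w\nabla z^1)=h^1$, we have $z^1>0$ in $\Omega$ and $\nabla z^1\ne0$ on $\partial\Omega$. Fix $t>0$ so small that $\{z^1\le t\}$ meets neither $S$ nor the critical set of $z^1$. Then $\Sigma=\{z^1=t\}$ is a smooth compact hypersurface.

For $y\in\Sigma$ set
$$P=D\bs z(y),\qquad b=\nabla z^1(y),\qquad A=I+(p-2)|P|^{-2}P^TP .$$
The matrix $A$ is positive definite. Let $\Gamma_y$ be the fundamental solution of $-\tr(AD^2\,\cdot)$ in $\R^n$, and define
$$F(y,\xi)=(p-2)D^2\Gamma_y(\xi)\,b,\qquad\xi\ne0 .$$

\emph{Step 1: choice of the poles.} We find distinct points $y_1,\dots,y_k\in\Sigma$ and vectors $\xi_1,\dots,\xi_k\ne0$ with the following properties. Let $\bs U=(z^1,G(\cdot,y_1),\dots,G(\cdot,y_k))$, and let $\bs U_j$ be this family with $G(\cdot,y_j)$ removed. Then
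\begin{itemize}
\item[(a)] every point of $S$ is $\bs U$-maximal;
\item[(b)] $\xi_j$ and $F(y_j,\xi_j)$ are $\bs U_j$-positive at $y_j$, for each $j$.
\end{itemize}

For (a) we use the identity
\begin{equation}\label{balayage}
\min\{z^1(x),t\}=\int_\Sigma G(x,y)\,w(y)|\nabla z^1(y)|\,d\mathcal H^{n-1}(y),
\end{equation}
which holds because $h^1=0$ in $\{z^1\le t\}$. Let $x\in S$. Consider the function $H(y)=G(x',y)-G(x,y)$, where $x'\ne x$ and $z^1(x')>t$, or the function $H(y)=\theta\cdot\nabla_xG(x,y)$, where $|\theta|=1$. We claim that $H$ is negative somewhere on $\Sigma$.

By \eqref{balayage}, $H$ has zero integral on $\Sigma$ against a positive density. So if the claim fails, $H=0$ on $\Sigma$. Now $H$ vanishes on $\partial\Omega$ and solves $\dv(w\nabla H)=0$ away from its one or two poles, which lie in $\{z^1>t\}$. Hence $H=0$ in $\{z^1<t\}$. The complement of the poles is connected, so $H\equiv0$ by unique continuation \cite{Ar}. This is absurd, as $H$ is unbounded near $x$.

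By compactness of $S\times\mathbb S^{n-1}$, finitely many poles therefore exclude $D\bs U(x)\theta\ge0$ for all $x\in S$ and all unit $\theta$. For some $r>0$ they also exclude $\bs U(x')\ge\bs U(x)$ when $0<|x-x'|<r$. The pairs $(x,x')\in S\times\Ob$ with $|x-x'|\ge r$ form a compact set. Each of them satisfies $z^1(x)>z^1(x')$ or, by the claim, $G(x,y)>G(x',y)$ for some $y\in\Sigma$. Finitely many further poles give (a).

For (b), fix $y\in\Sigma$. The number $D^2\Gamma_y(\xi)b\cdot b$ is a positive multiple of
$$n(A^{-1}\xi\cdot b)^2-(A^{-1}\xi\cdot\xi)(A^{-1}b\cdot b).$$
This even function of $\xi$ is positive at $\xi=b$, and negative when $\xi\ne0$ and $A^{-1}\xi\cdot b=0$. Since $p\neq2$, there is $\xi$ with
$$\xi\cdot b>0\qquad\text{and}\qquad F(y,\xi)\cdot b>0 .$$
Let $\theta_1,\dots,\theta_{n-1}$ be an orthonormal basis of $T_y\Sigma=b^\perp$. Then $\xi$ and $F(y,\xi)$ are positive for any family whose gradients at $y$ are $b,\pm\theta_1,\dots,\pm\theta_{n-1}$. By \eqref{green}, each $\pm\theta_i$ is a limit of directions of vectors $\nabla_xG(y,y')$ with $y'\in\Sigma\setminus\{y\}$. As positivity is open, $\xi$ and $F(y,\xi)$ are positive at $y$ for a family made of $z^1$ and $2(n-1)$ Green functions with poles in $\Sigma\setminus\{y\}$.

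With the same family, $\xi$ and $F(\tilde y,\xi)$ are positive at every $\tilde y$ in a neighbourhood of $y$ in $\Sigma$ that does not contain these poles. Cover $\Sigma$ by finitely many such neighbourhoods, and add all their poles to those chosen for (a). The required property now holds at every point of $\Sigma$, and in particular at every pole.

\emph{Step 2: tilting the weight at the poles.} Take $0\le\Phi_j\in C_c^\infty(\R^n\setminus\{0\})$ of unit mass, supported so close to $\xi_j$ that all points of $\supp\Phi_j$, and the vector
$$F_j=\int F(y_j,\xi)\Phi_j(\xi)\,d\xi,$$
are $\bs U_j$-positive at $y_j$. For small $\delta>0$ let
$$\bs h_\delta=\bs h+\delta^{-1/2}\sum_j\Phi_j\Big(\frac{x-y_j}\delta\Big)\bs e_1 .$$
We have $\|\bs h_\delta-\bs h\|_s\le C\delta^{n/s-1/2}\to0$, since $s<2n$. By \ref{IFT} there are nondegenerate maps $\bs z_\delta$ with
\begin{equation}\label{zdelta}
-\Dp\bs z_\delta=\bs h_\delta,\qquad\|\bs z_\delta-\bs z\|_{W^{2,s}}\le C\delta^{n/s-1/2}.
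\end{equation}
In particular $w_\delta=|D\bs z_\delta|^{p-2}\to w$ in $C^{0,\alpha}(\Ob)$. Define $G_\delta$, $\bs U^\delta$ and $\bs U_j^\delta$ from $\bs z_\delta$ and the same poles. We claim that, for small $\delta$,
\begin{itemize}
\item[(a$'$)] every point of $\supp\bs h_\delta$ is $\bs U^\delta$-maximal;
\item[(b$'$)] $\nabla w_\delta(y_j)$ is $\bs U^\delta_j$-positive at $y_j$, for each $j$.
\end{itemize}

We begin with (b$'$), taking $P,b,A$ at $y=y_j$. Let $\bs Z_\delta(\xi)$ be $\delta^{-3/2}(\bs z_\delta-\bs z)(y_j+\delta\xi)$ minus its first order Taylor polynomial at $\xi=0$. By \eqref{zdelta}, $D^2\bs Z_\delta$ is bounded in $L^s$ of the rescaled domain. Write $\Dp\bs z=\mathbb A(D\bs z)D^2\bs z$. On any fixed ball and for small $\delta$,
$$-\mathbb A(D\bs z_\delta)D^2\bs Z_\delta=\Phi_j\bs e_1+\delta^{1/2}\big(\mathbb A(D\bs z_\delta)-\mathbb A(D\bs z)\big)D^2\bs z,$$
where the derivatives of $\bs z$ and $\bs z_\delta$ are evaluated at $y_j+\delta\xi$. The coefficients tend to $\mathbb A(P)$, and the right hand side to $\Phi_j\bs e_1$, in $C^{0,\alpha}_{loc}$. By Schauder estimates a subsequence of $\bs Z_\delta$ converges in $C^2_{loc}(\R^n)$ to a map $\bs Z$ with $D^2\bs Z\in L^s(\R^n)$ and
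$$-\Delta\bs Z-(p-2)|P|^{-2}P\nabla\psi=|P|^{2-p}\Phi_j\bs e_1,\qquad\psi:=P:D\bs Z .$$
Applying $P:D$ to this system, we obtain the scalar equation
$$-\tr(AD^2\psi)=|P|^{2-p}\,b\cdot\nabla\Phi_j .$$
Since $\nabla\psi\in L^s(\R^n)$, Liouville's theorem gives $\nabla\psi=|P|^{2-p}D^2(\Gamma_{y_j}*\Phi_j)\,b$. As $D^2\Gamma_{y_j}$ is even,
$$\delta^{1/2}\nabla w_\delta(y_j)\to(p-2)|P|^{p-4}\nabla\psi(0)=|P|^{-2}F_j .$$
The limit does not depend on the subsequence. Since $D\bs U^\delta_j(y_j)\to D\bs U_j(y_j)$, (b$'$) follows.

For points of $S$, (a$'$) follows from (a) and \ref{M}. Let now $x=y_j+\delta\xi$ with $\xi\in\supp\Phi_j$, and fix $R$ with $\supp\Phi_j\subset B_R$. Put $\mathcal G_\delta(\eta)=G_\delta(y_j+\delta\eta,y_j)$. By \eqref{green},
\begin{equation}\label{Gd}
\delta^{n-2}\nabla\mathcal G_\delta(\eta)\to-c_j|\eta|^{-n}\eta\quad\text{locally uniformly in }\R^n\setminus\{0\},\qquad c_j>0 .
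\end{equation}
Suppose that $\bs U^\delta(x')\ge\bs U^\delta(x)$ for some $x'=y_j+\delta\xi'\ne x$. By \eqref{Gd} and the maximum principle, $\mathcal G_\delta<\min_{\supp\Phi_j}\mathcal G_\delta$ outside $B_{2R}$. Hence $|\xi'|<2R$.

We apply \ref{P} to $\bs U^\delta_j$, with constants that are uniform on the compact set $\supp\Phi_j$. Since $d_{\bs U_j^\delta}(x,x')=0$, the direction $\theta$ of $\xi'-\xi$ satisfies $\xi\cdot\theta\ge c$. Therefore $\eta\cdot\theta\ge c$ and $c\le|\eta|\le2R$ for all $\eta$ on the segment from $\xi$ to $\xi'$. For small $\delta$, \eqref{Gd} gives $\partial_\theta\mathcal G_\delta<0$ on this segment. So $G_\delta(x',y_j)<G_\delta(x,y_j)$, a contradiction. In the same way $D\bs U^\delta(x)\theta\ge0$ would imply $\xi\cdot\theta\ge c$, and then $\partial_\theta\mathcal G_\delta(\xi)<0$. This proves (a$'$).

We fix such a $\delta$, with $\|\bs z_\delta-\bs z\|_{C^1}<\eps/2$, and drop it from the notation.

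\emph{Step 3: smoothing the poles.} Let $\Psi\in C_c^\infty(\R^n)$ be radial, of unit mass, with support $\overline B_1$, and strictly decreasing in $|x|\in[0,1]$. Put $\Psi_\rho=\rho^{-n}\Psi(\cdot/\rho)$ and solve
$$-\dv(w\nabla v^j)=\Psi_\rho(\cdot-y_j)\ \text{ in }\Omega,\qquad v^j=0\ \text{ on }\partial\Omega .$$
Let $\bs V=(z^1,v^1,\dots,v^k)$. We claim that, for small $\rho$, each $h^i$ and each $\Psi_\rho(\cdot-y_j)$ is compatible with $\bs V$. As $\rho\to0$, $v^j\to G(\cdot,y_j)$ in $C^1_{loc}(\Ob\setminus\{y_j\})$. So the claim for $h^i$ follows from (a$'$) and \ref{M}.

Fix $j$, translate $y_j$ to the origin, and write $v=v^j$. Multiplying $w$ and $v$ by reciprocal constants, we may assume $w(0)=1$. Put $\ell=\nabla w(0)$, $r=|x|$ and $r'=|x'|$. We must show that
\begin{equation}\label{goal}
d_{\bs V}(x,x')\ge c(\rho)|x-x'|\qquad\text{whenever }r\le\rho\text{ and }r'\ge r .
\end{equation}

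Let $\Gamma$ be the Newtonian kernel. Set $\gamma_\rho=\rho^{2-n}$ if $n\ge3$, and $\gamma_\rho=\log(1/\rho)$ if $n=2$. We have $0\le v\le C(1+|\Gamma(r+\rho)|)$. The function $\sqrt w\,v$ solves
$$-\Delta(\sqrt w\,v)=w^{-1/2}\Psi_\rho-v\,\Delta\sqrt w .$$
Hence $\mathcal R=\sqrt w\,v-\Gamma*(w^{-1/2}\Psi_\rho)$ satisfies $|\Delta\mathcal R|\le Cv$, and is uniformly bounded on $\partial\Omega$. In $B_{2\rho}$ this gives
$$|\mathcal R(x)|+|\nabla\mathcal R(x)|\le C+C\int_\Omega|x-y|^{1-n}\big(1+|\Gamma(|y|+\rho)|\big)\,dy=o(\gamma_\rho).$$
Indeed, the integral is $O(1)$, $O(\log(1/\rho))$ or $O(\rho^{3-n})$ for $n=2$, $n=3$ or $n\ge4$ respectively.

Next, $w^{-1/2}=1-\frac12\ell\cdot x+O(r^2)$, and
$$\Gamma*\big((\ell\cdot x)\Psi_\rho\big)=\rho^{2-n}\beta(r/\rho)\,\ell\cdot x .$$
Here $\beta$ is the Newtonian potential in $\R^{n+2}$ of the radial profile of $\Psi$, so it is smooth, even and positive. With $W=\Gamma*\Psi_\rho$ we conclude that, in $B_{2\rho}$,
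\begin{equation}\label{expansion}
v=W(r)-a(r)\,\ell\cdot x+E(x),\qquad a(r)=\tfrac12\big(W(r)+\rho^{2-n}\beta(r/\rho)\big),\qquad|\nabla E|=o(\gamma_\rho).
\end{equation}
The quadratic terms of the two factors $w^{-1/2}$ contribute $O(\rho\gamma_\rho)$ to $\nabla E$. For $r\le2\rho$ we also have
$$c\gamma_\rho\le a\le C\gamma_\rho,\qquad-W'(r)\ge c\rho^{-n}r,\qquad|a'(r)|\le C\rho^{-n}r .$$
Thus, if $r\le r'\le2\rho$ and $\rho$ is small, $|a(r')-a(r)|\,|\ell\cdot x'|\le\frac12(W(r)-W(r'))$. Then \eqref{expansion} yields
\begin{equation}\label{key}
v(x)-v(x')\ge\tfrac12\big(W(r)-W(r')\big)+a(r)\,\ell\cdot(x'-x)-o(\gamma_\rho)|x-x'| .
\end{equation}
Let $\bs V_j$ be $\bs V$ with $v^j$ removed. By (b$'$) and \ref{P},
$$\ell\cdot(x'-x)\ge c|x-x'|-L\,d_{\bs V_j}(x,x'),$$
with $c,L$ independent of $\rho$. Inserting this in \eqref{key}, we get
$$\frac{v(x)-v(x')}{a(r)}+L\,d_{\bs V_j}(x,x')\ge\frac c2|x-x'| .$$
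This proves \eqref{goal} for $r'\le2\rho$. If $r\le\rho$ and $r'=2\rho$, \eqref{key} gives $v(x)-v(x')\ge c\rho^{2-n}-C\rho\gamma_\rho>0$. By the maximum principle the same lower bound holds for $r'>2\rho$. So \eqref{goal} is proved, and we fix $\rho$.

\emph{Step 4: conclusion.} Let $N=m+k$. Apply \ref{IFT} at the nondegenerate map $(\bs z,0):\Ob\to\R^N$ to solve, for small $\sigma>0$,
$$-\Dp\bs u=\big(\bs h,\ \sigma\Psi_\rho(\cdot-y_1),\dots,\sigma\Psi_\rho(\cdot-y_k)\big).$$
At $(\bs z,0)$ the linearization \eqref{lin} decouples, and acts on each of the last $k$ components as $-\dv(w\nabla\,\cdot)$. Hence $\bs u=(\bs z,\sigma v^1,\dots,\sigma v^k)+o(\sigma)$ in $C^1(\Ob)$. So
$$\bs V_\sigma=(u^1,u^{m+1}/\sigma,\dots,u^N/\sigma)\to\bs V\quad\text{in }C^1(\Ob),$$
and $d_{\bs u}\ge\sigma d_{\bs V_\sigma}$ for $\sigma\le1$. By Step 3 and \eqref{dstab}, all components of the source are compatible with $\bs u$ when $\sigma$ is small.
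\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of Remark \ref{rem:x}]
If $(ii)$ holds, then $\dv(|D\bs u|^{p-2}\nabla u^1)\le0$, so $u^1$ satisfies the minimum principle. This property passes to uniform limits, and $(i)$ follows.

Assume $(i)$. Propositions \ref{prop:super} and \ref{prop:core} give a nondegenerate map $\bs u_0$ with $\|\bs u_0-\varphi\bs e_1\|_\infty<\eps$, such that the components of $\bs h=-\Dp\bs u_0\ge0$ are compatible with $\bs u_0$. By the maximum principle $\bs u_0\ge0$. Let $\omega\equiv1$, or let $\omega$ be as in Remark \ref{rem:x}. For small $\tau>0$, the implicit function theorem and \ref{IFT} provide a nondegenerate solution to
$$-\Dp\bs u=\bs h+\tau\Big(\omega+\sum_ju^j\Big)(1,\dots,1),$$
with $\bs u\to\bs u_0$ in $C^1(\Ob)$ as $\tau\to0$. Fix $\tau$ so small that $\|\bs u-\varphi\bs e_1\|_\infty<\eps$, that $\omega+\sum_ju^j>0$, and that each $h^i$ is compatible with $\bs u$. Then $\bs u$ is positive by the strong maximum principle. Let $g^i$ be given by Lemma \ref{lem:ext} for $h^i$, $\bs u$ and $\tau$. The functions
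$$f^i=g^i(\bs t)+\tau\Big(\omega+\sum_jt_j\Big)$$
satisfy \eqref{hf}, and $\bs u$ solves \eqref{pS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take affinely independent points $x_0,\dots,x_n\in\Omega$ and, for small $r$, let $\varphi=\sum_i(i+1)(1-|x-x_i|/r)^+$. This function satisfies the minimum principle. Let $\bs u$ be given by Theorem \ref{main} with small $\eps$. The connected component of $\{u^1>\frac12\}$ containing $x_i$ lies in $B_r(x_i)$. It is the only component on which the maximum of $u^1$ is within $\eps$ of $i+1$. An isometry preserving $u^1$ therefore fixes the barycentres of these $n+1$ components. They are affinely independent for small $r$, so the isometry is the identity.
\end{proof}

\begin{remark}\label{rem:N}
In general $N$ cannot stay bounded as $\eps\to0$. Suppose that $N$ is fixed, $-\Dp\bs u_k\ge0$ and $\eps_k=\|\bs u_k-\varphi\bs e_1\|_\infty\to0$. Let $0\le\eta\in C_c^\infty(\Omega)$. Testing the $i$-th inequality with $(C-u_k^i)\eta^p$ and summing over $i$ bounds $\bs u_k$ in $W^{1,p}_{loc}$. Testing with $(\varphi\delta_{i1}-u^i_k+\eps_k)\eta$ then gives
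$$\limsup_k\int_\Omega\eta\,|D\bs u_k|^{p-2}D\bs u_k:D(\bs u_k-\varphi\bs e_1)\,dx\le0 .$$
By monotonicity $D\bs u_k$ converges in $L^p_{loc}$, and so $-\Delta_p\varphi\ge0$. By the strong maximum principle this excludes, for instance, every nontrivial $\varphi$ with compact support.
\end{remark}

\section{Symmetry breaking for two equations}\label{sec:two}

The solutions constructed in this section have subcritical sources. They are bounded, by Moser iteration applied to $|\bs u|$, and hence belong to $C^1(\Omega)$ by \cite{KM}; see \cite{CD} for regularity up to the boundary. They may have critical points, so the positivity of each component needs an argument.

\begin{lemma}\label{lem:pos}
Let $\bs u\in C^1(\Omega;\R^N)$ satisfy $u^i\ge0$ and $-\dv(|D\bs u|^{p-2}\nabla u^i)\ge\tau>0$ weakly in $\Omega$, for some $i$. Then $u^i>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $u^i(0)=0$, with $B_r\subset\subset\Omega$. Let $k=\min\{p,2\}$ and $k'=k/(k-1)$. For $\theta>0$ and $0<\sigma<\theta r^{k'}$ put
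$$\psi=\sigma-\theta|x|^{k'},\qquad M(\sigma)=\int_{B_r}(\psi-u^i)^+dx .$$
The quantity $|D\bs u|^{p-2}\nabla u^i\cdot\nabla(\psi-u^i)$ is nonpositive where $|\nabla u^i|\ge|\nabla\psi|$. Elsewhere it is at most $C|\nabla\psi|^k$: for $p>2$ because $D\bs u$ is bounded in $B_r$, and for $p<2$ because $|D\bs u|^{p-2}|\nabla u^i|\le|\nabla u^i|^{p-1}$. On $\{\psi>0\}$ we have $|\nabla\psi|^k\le C\theta^{k-1}\sigma$. Testing with $(\psi-u^i)^+$ therefore gives
$$\tau M(\sigma)\le C\theta^{k-1}\sigma\,|\{\psi>u^i\}|=C\theta^{k-1}\sigma M'(\sigma)\qquad\text{for a.e. }\sigma,$$
with $C$ independent of $\theta$ and $\sigma$. For small $\theta$ this implies $M(\sigma)=O(\sigma^{n+2})$ as $\sigma\to0$. But $u^i\le C|x|$ in $B_r$, so $M(\sigma)\ge c\sigma^{n+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two} $(i)$]
Let $R$ be the reflection in $\{x_1=0\}$. For $v\in W_0^{1,p}(\Omega)$ define
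$$\mathcal E(v)=\int_\Omega\big(|\nabla v|^2+|\nabla(v\circ R)|^2\big)^{p/2}dx,\qquad m_q=\inf_{\|v\|_q=1}\mathcal E(v).$$
Let $m_q^e$ be the same infimum over even functions, for which $\mathcal E(v)=2^{p/2}\|\nabla v\|_p^p$. We first prove that
\begin{equation}\label{gap}
m_q<m_q^e\qquad\text{for }q<p^*\text{ close to }p^* .
\end{equation}

Let $S_q=\inf\{\|\nabla v\|_p^p:\|v\|_q=1\}$, so that $m_q^e\ge2^{p/2}S_q$. The set $\Omega\cap\{x_1>0\}$ contains a translate of $\kappa\Omega$ for some $\kappa>0$. Functions supported there give, by scaling,
$$m_q\le2\kappa^{n-p-np/q}S_q .$$
If $p\le n$, the exponent tends to zero as $q\to p^*$, and \eqref{gap} follows from $2<2^{p/2}$. In a ball we can take $\kappa=\frac12$. Then, for any $p>2$, we get $m_q<m_q^e$ whenever $np/q<n-1-p/2$, which is the stated range.

Let now $p>n$. The embedding into $C(\Ob)$ is compact, so $m_q\to m_\infty$ and $m^e_q\to m^e_\infty$ as $q\to\infty$. It suffices to exclude $m_\infty=m_\infty^e$. Let $v$ be an even minimizer for $m_\infty^e$, with $v(x_0)=\|v\|_\infty=1$. It minimizes $\|\nabla v\|_p$ among even functions equal to $1$ at $x_0$. Hence
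$$\int_\Omega|\nabla v|^{p-2}\nabla v\cdot\nabla\psi\,dx=\psi(x_0)\|\nabla v\|_p^p\qquad\text{for all even }\psi\in W^{1,p}_0(\Omega).$$
Take $\psi=(1-|x-x_0|/r)^++(1-|x-Rx_0|/r)^+$. This gives $\int_{B_r(x_0)}|\nabla v|^{p-1}\ge cr$ and, by H\"older's inequality,
\begin{equation}\label{conc}
\int_{B_r(x_0)}|\nabla v|^pdx\ge c\,r^{\frac{p-n}{p-1}}\qquad\text{for small }r .
\end{equation}

Let $\eta\in C_c^\infty(\Omega)$ be even and equal to $1$ near $x_0$. For small $t$ define $v_t$ by $v_t(x+t\eta(x)e_1)=v(x)$. Then $\|v_t\|_\infty=1$ and $v_t\circ R=v_{-t}$. A change of variables shows that $t\mapsto\|\nabla v_t\|_p^p$ is smooth. Since $p>2$, strict convexity and homogeneity give
$$(a^2+b^2)^{p/2}\le2^{p/2-1}(a^p+b^p)-c_p(a^{p/2}-b^{p/2})^2,\qquad a,b\ge0 .$$
Consequently
$$m_\infty\le\mathcal E(v_t)\le m_\infty^e+Ct^2-c_p\int_\Omega\big(|\nabla v_t|^{p/2}-|\nabla v_{-t}|^{p/2}\big)^2dx .$$
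If $m_\infty=m^e_\infty$, the difference quotients of $\Theta=|\nabla v|^{p/2}$ in the $x_1$-direction are bounded in $L^2$ near $x_0$. So $\partial_1\Theta\in L^2$ in a cube centred at $x_0$, and the integral of $\Theta^2$ over the sections $\{x_1=\text{const}\}$ of this cube is bounded. Thus $\int_{B_r(x_0)}|\nabla v|^p\le Cr$. This contradicts \eqref{conc}, because $n\ge2$. So \eqref{gap} is proved.

Fix $q\in(p,p^*)$ with $m_q<m_q^e$. For small $\sigma>0$, minimize $\mathcal E$ under the constraint $\|(\sigma+v)^+\|_q\ge1$. A minimizer $v$ exists by compactness, and $v\not\equiv0$. It is nonnegative, since otherwise $v^+$ would do better. We have $\mathcal E(v)\le m_q$, while even competitors have energy at least $(1-\sigma|\Omega|^{1/q})^pm_q^e$. So $v$ is not even if $\sigma$ is small.

The weight $w=(|\nabla v|^2+|\nabla(v\circ R)|^2)^{(p-2)/2}$ is even. Therefore the Euler--Lagrange equation reads
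$$-\dv(w\nabla v)=\lambda'(\sigma+v)^{q-1},$$
and $v\circ R$ solves it too. Testing with $v$ shows that $\lambda'>0$. Thus $\bs u=\sigma^{-1}(v,v\circ R)$ solves \eqref{pS} with $\lambda=\lambda'\sigma^{q-p}$. It is positive by Lemma \ref{lem:pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two} $(ii)$]
We may take $\Omega=B_1$. Let $U\in W^{1,p}_0(B_1)$ solve the scalar equation $-\Delta_pU=1$. Then $|\nabla U|^{p-2}=c|x|^{-\vartheta}$, with $\vartheta=\frac{2-p}{p-1}>0$. Put
$$Q(v)=\int_{B_1}|\nabla U|^{p-2}|\nabla v|^2dx .$$
We claim that for every $K>0$ there is a Lipschitz function $v_0$, compactly supported in $B_1\setminus\{0\}$, with $\mu:=\int(v_0-1)^+>0$ and
\begin{equation}\label{henon}
Q(v)>K\,Q(v_0)\qquad\text{for all radial }v\in W_0^{1,p}(B_1)\text{ with }\int_{B_1}(v-1)^+dx\ge\frac\mu2 .
\end{equation}
For radial $v$, the Cauchy--Schwarz inequality gives $v(r)^2\le CQ(v)\int_r^1t^{1-n+\vartheta}dt$. Fix $x_0$ with $|x_0|=\frac12$.

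If $n=2$, then $\|v\|_\infty^2\le CQ(v)$, so $Q(v)\ge c$ in \eqref{henon}. On the other hand, logarithmic cutoffs equal to $2$ near $x_0$ have arbitrarily small $Q$.

If $n\ge3$, fix $0<\vartheta_0<\min\{\vartheta,n-2\}$ and put $\gamma=(n-2-\vartheta_0)/2$. Then $|v(r)|\le CQ(v)^{1/2}r^{-\gamma}$, and so $\int(v-1)^+\le CQ(v)^{n/(2\gamma)}$. Take $v_0=2(1-|x-x_0|/\rho)^+$. We have $\mu=c\rho^n$ and $Q(v_0)\le C\rho^{n-2}$, while $Q(v)\ge c\rho^{n-2-\vartheta_0}$ in \eqref{henon}. The claim follows for small $\rho$.

Let $K=K(p)$ be chosen below. Set $H(t)=\eta\log(1+e^{(t-1)/\eta})$ with $\eta=\mu/(2|B_1|)$, so that $(t-1)^+\le H(t)\le(t-1)^++\eta$. For $\eps>0$ let $\bs u_\eps$ minimize
$$J(\bs u)=\frac1p\int_{B_1}|D\bs u|^pdx-\int_{B_1}u^1dx\qquad\text{under the constraint}\qquad\int_{B_1}H(u^2/\eps)\,dx\ge\mu$$
in $W_0^{1,p}(B_1;\R^2)$. As before, $\bs u_\eps$ exists, is nonnegative, and $u_\eps^2\not\equiv0$. It solves \eqref{pS} with $\bs f=(1,\lambda H'(t_2/\eps))$ for some $\lambda>0$, and it is positive by Lemma \ref{lem:pos}. The function $g=\lambda H'(\cdot/\eps)$ has the stated properties. It remains to show that $v_\eps=u^2_\eps/\eps$ is not radial for small $\eps$.

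By concavity of $t\mapsto t^{p/2}$,
$$J(\bs u_\eps)\le J(U,\eps v_0)\le J(U,0)+\tfrac12\eps^2Q(v_0).$$
For matrices $Y,Z$ we have the standard inequality
$$\tfrac1p|Y+Z|^p-\tfrac1p|Y|^p-|Y|^{p-2}Y:Z\ge c_p(|Y|+|Z|)^{p-2}|Z|^2 .$$
We apply it with $Y=D(U,0)$ and $Y+Z=D\bs u_\eps$, and use the equation for $U$. Since $t\mapsto(a+t)^{p-2}t^2$ is increasing, we obtain
\begin{equation}\label{limit}
\int_{B_1}\big(|\nabla U|+\eps|\nabla v_\eps|\big)^{p-2}|\nabla v_\eps|^2dx\le K\,Q(v_0),\qquad K:=\frac1{2c_p}.
\end{equation}
In particular $v_\eps$ is bounded in $W_0^{1,p}(B_1)$ for $\eps\le1$.

Suppose that $v_\eps$ is radial along a sequence $\eps\to0$. A weak limit $v$ is radial and satisfies $\int H(v)\ge\mu$, hence $\int(v-1)^+\ge\mu/2$. Fix $\eps_0>0$. For $\eps\le\eps_0$, \eqref{limit} remains true with $\eps_0$ in place of the factor $\eps$ in front of $|\nabla v_\eps|$. The function $t\mapsto(a+\eps_0t)^{p-2}t^2$ is convex and increasing, so this bound passes to the weak limit. Letting $\eps_0\to0$, monotone convergence gives $Q(v)\le KQ(v_0)$. This contradicts \eqref{henon}.
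\end{proof}

\end{document}
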